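\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{obs}{Observation}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pro}{\mathbb P}
\newcommand{\lm}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\p}{\varphi}
\DeclareMathOperator{\var}{var}

\title[Elementary bounds on the gap probability]
{An elementary proof of the exponential bounds for long gaps of Gaussian stationary processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N.~Feldheim and O.~Feldheim proved that a Gaussian stationary process
whose spectral density lies between two positive constants near the
origin stays positive on $[0,N)$ with probability $e^{-\Theta(N)}$. We
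give a short, self-contained proof, in discrete and continuous time.
The upper bound comes from the volume of a simplex, and the lower bound
from Jensen's inequality. No small ball estimate and no Gaussian
comparison or correlation inequality is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions}
Let $T=\Z$ and $T^*=[-\pi,\pi]$, or $T=\R$ and $T^*=\R$. By a
\emph{Gaussian stationary process} (GSP) we mean a centered Gaussian
process $f:T\to\R$ with continuous paths and a shift-invariant law. Its
\emph{spectral measure} is the finite, symmetric, non-negative measure
$\rho$ on $T^*$ given by
\[
\E[f(s)f(t)]=\int_{T^*}e^{-i\lm(t-s)}\,d\rho(\lm).
\]
As in \cite{FF}, our standing assumption is that
\begin{equation}\label{eq: moment}
\int_{T^*}|\lm|^\delta\,d\rho(\lm)<\infty\quad\text{for some }\delta>0.
\end{equation}
Every finite, symmetric, non-negative measure with this property is the
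spectral measure of a GSP \cite[Chapter 1]{AT}. The \emph{gap
probability} of $f$ is
\[
H_f(N)=\Pro\big(f(t)>0\text{ for all }t\in[0,N)\cap T\big).
\]
When $T=\Z$, intervals of time consist of integers and integrals over
time are sums.

\subsection{Results}
We give new proofs of the two theorems of \cite{FF}, with explicit
constants. In both, $f$ is a GSP on $T$ with spectral measure $\rho$,
the numbers $a,m,M$ are positive, and $(-a,a)\subset T^*$.

\begin{thm}[upper bound]\label{thm: up}
If $m|I|\le\rho(I)\le M|I|$ for every interval $I\subset(-a,a)$, then
for all sufficiently large $N$,
\[
H_f(N)\le e^{-CN},\qquad\text{where } C=\frac{m}{26\,M\lceil\pi/a\rceil}.
\]
\end{thm}

\begin{thm}[lower bound]\label{thm: low}
Assume that $\rho(I)\ge m|I|$ for every interval $I\subset(-a,a)$. Put
$k=\lceil 2\pi/a\rceil$ and $V=\E\sup_{|t|\le k/2}f(t)^2$. Then
$V<\infty$, and for all $N\ge 2k$,
\[
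H_f(N)\ge e^{-cN},\qquad\text{where } c=\frac4k+\frac{3V}{m}.
\]
\end{thm}

\begin{rmk}\label{rmk: extend}
We also recover the extension in \cite[Remark 1.1]{FF}. For an
exponential upper bound it suffices that $\rho(I)\le M|I|$ on
subintervals of $(-a,a)$, and $\rho(I)\ge m|I|$ on subintervals of some
non-degenerate interval $J$, which may lie anywhere. See
Section~\ref{sec: extend}.
\end{rmk}

\begin{rmk}\label{rmk: constant}
In the 2013 preprint of \cite{FF} the constant of
Theorem~\ref{thm: low} is written as $c(a,m)$. The constant produced by
the proof there depends on the rest of $\rho$ as well, and so does ours,
through $V$. This is unavoidable: we show in Section~\ref{sec: constant}
that no constant depending only on $a$ and $m$ is valid.
\end{rmk}

\subsection{Overview}
Section~\ref{sec: discuss} compares the argument with earlier ones and
proves two finite-dimensional observations. The first yields
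Theorem~\ref{thm: up} in Section~\ref{sec: up}, and the second yields
Theorem~\ref{thm: low} in Section~\ref{sec: low}. The two remarks are
proved at the ends of these sections and are not needed for the
theorems.

\section{Discussion}\label{sec: discuss}

\subsection{Background}
The study of gap probabilities goes back to Slepian \cite{Slep} and
Newell--Rosenblatt \cite{NR}. Antezana, Buckley, Marzo and Olsen
\cite{ABMO} found exponential bounds for the sinc kernel, and \cite{FF}
extended these to the class above. Feldheim, Feldheim and Nitzan
\cite{FFN} later treated more general spectral measures, and Feldheim,
Feldheim and Mukherjee \cite{FFM} gave conditions under which
$\frac1N\log H_f(N)$ converges. Those results go beyond the theorems
above. Our contribution is a simpler argument.

The upper bounds in \cite{FF,FFN} split off from $f$ a component with
independent samples, shift the sampling set according to the remaining
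component, and apply the log-concavity of the normal distribution
function. We keep from \cite{FF} the idea of treating a large time
average separately, and the estimate of its variance. The splitting, the
random shift and the log-concavity are all replaced by the fact that a
positive vector with a small sum lies in a simplex of small volume. A
related bound for orthant probabilities, in terms of the same
determinant and variance, is due to Bhattiprolu, Guruswami and Lee
\cite[Theorem 2.9]{BGL}. In the notation of
Observation~\ref{obs: simplex} it reads $(ev/(2\pi ns^2))^{n/2}$, which
is useful only when $v/(ns^2)<2\pi/e$, whereas we must allow any bounded
ratio. Bounding covariance eigenvalues by the spectral density is
classical; see \cite{KK} for its use in this problem.

The lower bound in \cite{FF} rests on two outside results: the theorem
of \cite{ABMO}, and a small ball estimate of Talagrand \cite{Tal} and
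Shao--Wang \cite{SW}. In \cite{FFN} the first is avoided by raising a
single Gaussian coefficient. The rest of the process must still be
confined to a strip over all of $[0,N)$, which again takes a ball
estimate. The quickest route to such an estimate is the Gaussian
correlation inequality of Royen \cite{Roy} (compare
\cite[Section 2]{FFM}). Krishna and Krishnapur \cite{KK} have a
different proof, through Slepian's inequality, which applies in discrete
time only.

Our proof does not confine the remainder at all. We split off many
independent coefficients, each multiplying a \emph{non-negative} bump,
and ask each coefficient to exceed whatever the remainder does nearby.
Given the remainder, these requirements are independent, and Jensen's
inequality averages their cost. The splitting of the spectral measure is
taken from \cite{FF}, and raising the coefficients of a cardinal series
is the strategy of \cite{ABMO}. Using the Fej\'er kernel in place of the
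sinc kernel is what allows each coefficient to be raised by a different,
random amount.

\subsection{Two Key Observations}

\begin{obs}[simplex]\label{obs: simplex}
Let $X$ be a centered Gaussian vector in $\R^n$ whose covariance matrix
$\Gamma$ satisfies $\det\Gamma\ge s^{2n}$ with $s>0$, and let
$v=\var\sum_jX_j$. Then for every $u>0$,
\[
\Pro(X_j>0\text{ for all }j)\le
\Big(\frac{eu}{\sqrt{2\pi}}\Big)^n+\exp\Big(-\frac{u^2s^2n^2}{2v}\Big).
\]
\end{obs}

\begin{proof}
The second term bounds $\Pro(\sum_jX_j>usn)$. If all $X_j$ are positive
and $\sum_jX_j\le usn$, then $X$ lies in a simplex of volume
$(usn)^n/n!\le(eus)^n$. The density of $X$ is at most
$(s\sqrt{2\pi})^{-n}$, which gives the first term.
\end{proof}

\begin{obs}[random thresholds]\label{obs: jensen}
Let $(\xi_j)$ be finitely many i.i.d.\ standard Gaussian variables, and
let $(Y_j)$ be a non-negative random vector independent of $(\xi_j)$.
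Then
\[
\Pro(\xi_j>Y_j\text{ for all }j)\ge\exp\Big(-\sum_j\big(2+\E Y_j^2\big)\Big).
\]
\end{obs}

\begin{proof}
For $y\ge0$ we have
$\Pro(\xi_j>y)\ge(2\pi)^{-1/2}e^{-(y+1)^2/2}\ge e^{-2-y^2}$.
Conditioning on $(Y_j)$, the left side is therefore at least
$\E\exp\big(-\sum_j(2+Y_j^2)\big)$. Now apply Jensen's inequality.
\end{proof}

\section{Upper bound: proof of Theorem~\ref{thm: up}}\label{sec: up}

Let $k=\lceil\pi/a\rceil$ and $n=\lfloor N/k\rfloor$. We apply
Observation~\ref{obs: simplex} to the Gaussian vector
\[
X_j=\int_{[jk,(j+1)k)}f(t)\,dt,\qquad 0\le j<n,
\]
whose coordinates are all positive when $f>0$ on $[0,N)$.

For $L\in\N$ let $D_L(\lm)=\int_{[0,L)}e^{-i\lm t}dt$. This equals
$1-e^{-iL\lm}$ divided by $i\lm$ if $T=\R$, and by $1-e^{-i\lm}$ if
$T=\Z$. Since $\frac2\pi|\theta|\le|1-e^{-i\theta}|\le|\theta|$ for
$|\theta|\le\pi$, in both cases
\begin{equation}\label{eq: D}
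\frac{|1-e^{-iL\lm}|}{|\lm|}\le|D_L(\lm)|\le\frac{\pi}{|\lm|},
\qquad \lm\in T^*\setminus\{0\}.
\end{equation}
For $x\in\R^n$ write $P_x(\theta)=\sum_{j=0}^{n-1}x_je^{-ij\theta}$. By
Fubini's theorem, the covariance matrix $\Gamma$ of $X$ is given by
\begin{equation}\label{eq: Gamma}
x^{\top}\Gamma x=\int_{T^*}|D_k(\lm)|^2\,|P_x(k\lm)|^2\,d\rho(\lm).
\end{equation}

\emph{The determinant.} On $(-\pi/k,\pi/k)$ we have $d\rho\ge m\,d\lm$,
and $|D_k|\ge2k/\pi$ by \eqref{eq: D}. Parseval's identity on this
interval gives
\[
x^{\top}\Gamma x\ge m\Big(\frac{2k}{\pi}\Big)^2\frac{2\pi}{k}\,|x|^2 .
\]
Hence $\det\Gamma\ge s^{2n}$ with $s^2=8mk/\pi$.

\emph{The variance.} By Plancherel's identity,
$\int_{T^*}|D_L|^2d\lm=2\pi L$. Using this on $(-a,a)$ and
\eqref{eq: D} elsewhere, we get for large $N$
\begin{equation}\label{eq: v}
v=\int_{T^*}|D_{nk}|^2\,d\rho\le2\pi Mnk+\frac{\pi^2\rho(T^*)}{a^2}\le8Mnk .
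\end{equation}

Take $u=1/2$ in Observation~\ref{obs: simplex}. Since
$e/(2\sqrt{2\pi})<e^{-1/2}$,
\begin{equation}\label{eq: final}
H_f(N)\le e^{-n/2}+\exp\Big(-\frac{s^2n}{64Mk}\Big).
\end{equation}
As $m\le M$, the right side is at most $2e^{-mn/(8\pi M)}$. The theorem
follows because $8\pi<26$. \qed

\subsection{Extension: Proof of Remark~\ref{rmk: extend}}\label{sec: extend}
Only the determinant bound needs a change. With $x_{-1}=x_n=0$, put
\[
Q(x)=\frac1{2\pi}\int_{-\pi}^{\pi}|1-e^{-i\theta}|^2|P_x(\theta)|^2d\theta
=\sum_{j=0}^{n}(x_j-x_{j-1})^2 .
\]
Dropping the term $j=n$ leaves $|Bx|^2$, where $B$ is triangular with
unit diagonal. Therefore, for any covariance matrix $\Gamma$,
\begin{equation}\label{eq: det}
x^{\top}\Gamma x\ge s^2Q(x)\ \text{ for all }x
\quad\Longrightarrow\quad\det\Gamma\ge s^{2n}.
\end{equation}
Let $J\subset[-b,b]$, and now choose $k\in\N$ with $2\pi/k<|J|$.
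Restrict the integral \eqref{eq: Gamma} to a subinterval of $J$ of
length $2\pi/k$ and use \eqref{eq: D}. This gives the premise of
\eqref{eq: det} with $s^2=2\pi m/(kb^2)$. The bound \eqref{eq: v} is
unaffected, so \eqref{eq: final} holds with these $k$ and $s$. \qed

\section{Lower bound: proof of Theorem~\ref{thm: low}}\label{sec: low}

\subsection{The main argument}
Recall that $k=\lceil2\pi/a\rceil$, and put $\si^2=2\pi m/k$. The
triangular density $w(\lm)=m\big(1-\frac{k|\lm|}{2\pi}\big)_+$ satisfies
$w\,d\lm\le d\rho$. Its Fourier transform is $\si^2\p$, where
\[
\p(t)=\Big(\frac{\sin(\pi t/k)}{\pi t/k}\Big)^2
\]
is the Fej\'er kernel. Note that $\p(0)=1$, that $\p$ vanishes on
$k\Z\setminus\{0\}$, that $\p\ge0$ everywhere, and that
$\p\ge4/\pi^2>1/3$ on $[-k/2,k/2]$.

Let $S$ and $g$ be independent GSPs with spectral measures $w\,d\lm$ and
$d\rho-w\,d\lm$. Covariances add, so we may take $f=S+g$. Let
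$n=\lceil N/k\rceil$, and define $\xi_j=S(jk)/\si$ for $0\le j\le n$ and
a process $R$ by
\begin{equation}\label{eq: decomp}
f(t)=\si\sum_{j=0}^{n}\xi_j\,\p(t-jk)+R(t).
\end{equation}
We have $\E[\xi_i\xi_j]=\p((i-j)k)$, so the $\xi_j$ are i.i.d.\ standard
Gaussian variables. Also $\E[f(t)\xi_j]=\si\p(t-jk)$, so
$\E[R(t)\xi_j]=0$. Since all the variables are jointly Gaussian, $R$ is
independent of $(\xi_j)$.

The intervals $I_j=[jk-\frac k2,jk+\frac k2]$, $0\le j\le n$, cover
$[0,N)$. Put
\[
Y_j=\frac3\si\sup_{I_j}|R| .
\]
If $\xi_j>Y_j$ for all $j$, then every term of the sum in
\eqref{eq: decomp} is non-negative, and on $I_j$ the $j$-th term alone
exceeds $|R|$. Hence $f>0$ on $[0,N)$.

Conditionally on $R$, the mean of $f(t)$ is $R(t)$, so
$\sup_{I_j}R^2\le\E[\sup_{I_j}f^2\mid R]$. By stationarity,
$\E Y_j^2\le9V/\si^2$. For $N\ge2k$ we have $n+1\le2N/k$, and
Observation~\ref{obs: jensen} gives
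\[
H_f(N)\ge\exp\Big(-\frac{2N}{k}\Big(2+\frac{9V}{\si^2}\Big)\Big)
=\exp\Big(-\Big(\frac4k+\frac{9V}{\pi m}\Big)N\Big)\ge e^{-cN}.
\]

It remains to check that $V$ is finite. This is a standard fact, and we
include Kolmogorov's argument for completeness.

\begin{lem}\label{lem: V}
$V<\infty$.
\end{lem}

\begin{proof}
For $T=\Z$ the supremum is over finitely many points. For $T=\R$ we may
assume $\delta\le2$ in \eqref{eq: moment}. Then
$1-\cos y\le2|y|^\delta$, so
$\E(f(t)-f(s))^2\le4|t-s|^\delta\int|\lm|^\delta d\rho$. Fix
$p>\max(2,2/\delta)$. Cut $[0,k]$ into $2^l$ equal intervals, and let
$\Delta_l$ be the largest absolute increment of $f$ across one of them.
The increments are Gaussian, so
$\E\Delta_l^p\le A\,2^l2^{-lp\delta/2}$ with $A$ independent of $l$.
Thus $\sum_l\|\Delta_l\|_{L^p}<\infty$. By continuity,
$\sup_{[0,k]}|f|\le|f(0)|+\sum_{l\ge0}\Delta_l$, and the lemma follows
by stationarity.
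\end{proof}

This completes the proof of Theorem~\ref{thm: low}. \qed

\subsection{The constant: Proof of Remark~\ref{rmk: constant}}\label{sec: constant}
For $K>0$, let $f$ be the GSP on $T$ with spectral density
$\frac1{2\pi}\big(1+K|1-e^{-i\lm}|^2\big)$ on $[-\pi,\pi]$. For every
$K$, the hypothesis of Theorem~\ref{thm: low} holds with $a=\pi$ and
$m=1/(2\pi)$. The vector $(f(0),\dots,f(n-1))$ has covariance form
$|x|^2+KQ(x)$. So $v=n+2K$, and \eqref{eq: det} allows $s^2=K$.
Observation~\ref{obs: simplex} with $u=K^{-1/4}$ gives
\[
\liminf_{n\to\infty}\frac{-\log H_f(n)}{n}\ge
\min\Big(\log\frac{\sqrt{2\pi}\,K^{1/4}}{e},\ \frac{\sqrt K}{2}\Big).
\]
The right side tends to infinity with $K$, while $a$ and $m$ stay fixed.
\qed

\end{document}
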